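% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title Generic character sheaves and the functional equation of characters\endtitle
\endtopmatter
\document

\define\bbq{\bar{\bold Q}_l}
\define\cl{\Cal L}
\define\tcl{\tilde{\Cal L}}
\define\tD{\tilde D}
\define\tr{\text{\rm tr}}
\define\pr{\text{\rm pr}}

\head Introduction\endhead
Let $G$ be a possibly disconnected reductive group over a finite field. Lusztig \cite{L3}
proved that the characteristic function of a generic character sheaf on a component of $G$
is, up to a scalar, the character of a representation of the group of rational points. His
proof extends that of \cite{L1} for connected groups (see also \cite{La}). It rewrites the
sheaf in terms of chains of Borel subgroups, constructs a representation in the cohomology
of a Deligne-Lusztig variety, invokes theorems on the vanishing and the Frobenius eigenvalues
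of that cohomology, and matches two point counts. For connected groups there is another
proof, by higher categorical traces \cite{GRV}. In this paper we give a proof which needs
none of these tools. We show that averaging the translates of a generic character sheaf $A$
over a conjugacy class gives a complex built from copies of $A$. Hence the characteristic
function of $A$ satisfies a form of Frobenius' functional equation for irreducible
characters. This gives Lusztig's theorem, and shows moreover that the representation can
always be taken irreducible (see Theorem 1.2). Unlike the proof in \cite{L3}, ours does not
supply a cohomological model of the representation.

The idea of computing a convolution with an induced complex from a vanishing statement
outside a Borel subgroup is found in work of Braverman and Kazhdan \cite{BK}; see also
\cite{C}. Bezrukavnikov and Chan \cite{BC} deduce such a vanishing from genericity in the
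parahoric setting; for the comparison with characters they follow \cite{L1}.

\head Contents\endhead
1. Statement of the Theorem.

2. Averaging over a conjugacy class.

3. Proof of Theorem 1.2.

\head 1. Statement of the Theorem\endhead
\subhead 1.1\endsubhead
Varieties are taken over an algebraic closure $\bold k$ of $\bold F_q$, of characteristic
$p$. Sheaves and (finite dimensional) representations have coefficients in $\bbq$, $l\ne p$.
We consider a reductive group $G$ defined over $\bold F_q$, with Frobenius map $F$, and an
$F$-stable component $D$ which generates $G/G^0$. Choose an $F$-stable Borel subgroup $B=TU$
of $G^0$, where $T$ is an $F$-stable maximal torus and $U$ is the unipotent radical. Write
$\beta:B\to T$ for the projection, $W$ for the Weyl group of $(G^0,T)$ and $\dot w\in G^0$
for a representative of $w\in W$. The elements of $D$ normalizing both $B$ and $T$ form a
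coset of $T$. By Lang's theorem one of them, say $d$, is fixed by $F$. We denote by $\sigma$
conjugation by $d$, and also the automorphisms that it induces. Set
$$\tD=\{(xB,g)\in G^0/B\times D;\ x^{-1}gx\in Bd\}$$
and let $\pi:\tD\to D$ be the second projection. The map
$$a:G^0\times B\to\tD,\qquad a(x,b)=(xB,xbdx^{-1})$$
is a locally trivial fibration with fibre $B$. Hence $a^*$ is fully faithful on sheaves.

A {\it Kummer system} on a torus is a local system of rank $1$ whose order is finite and
prime to $p$. Let $\cl$ be a Kummer system on $T$ such that

(i) $\sigma^*\cl\cong\cl$;

(ii) if $w\in W$, $\sigma(w)=w$ and $w^*\cl\cong\cl$, then $w=1$.

\noindent
In \cite{L3, 1.1} one attaches to $\cl$ a $G^0$-equivariant local system $\tcl$ on $\tD$. It
is characterized by
$$a^*\tcl\cong\bbq\boxtimes\beta^*\cl.$$
The {\it generic} character sheaves on $D$ are the character sheaves of the form
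$A=\pi_!\tcl[\dim D]$. The only property of character sheaves that we use is part of their
definition \cite{L2, VI}: they are simple perverse sheaves.

For a complex $K$ on $D$ with an isomorphism $\varphi:F^*K\to K$, the characteristic
function $\chi_\varphi$ on $D^F$ is given by
$\chi_\varphi(g)=\sum_i(-1)^i\tr(\varphi,\Cal H^i_gK)$.

\proclaim{Theorem 1.2} Suppose that $A$ is a generic character sheaf on $D$ and that
$\psi:F^*A\to A$ is an isomorphism.

{\rm(a)} For a suitable $G^F$-module $V$ and a suitable $\lambda\in\bbq^*$ we have
$\chi_\psi(g)=\lambda\,\tr(g,V)$ for every $g\in D^F$.

{\rm(b)} We have $\chi_\psi\ne0$, and $V$ can be chosen irreducible as a $G^{0F}$-module.
\endproclaim
Part (a) is \cite{L3, Theorem 1.2}. It is proved in 3.2, and (b) is added in 3.3. From now on
$\cl,A,\psi$ are fixed.

\subhead 1.3\endsubhead
We use freely the formalism of perverse sheaves \cite{BBD}, base change, the K\"unneth
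formula and Grothendieck's trace formula. We also use the following facts on Kummer systems
(see \cite{MS, \S2}). Let $S$ be a torus with character group $X(S)$.

(a) {\it Once an embedding $\bold k^*\to\bbq^*$ is fixed, the isomorphism classes of Kummer
systems on $S$ form the group $(X(S)\otimes\bold Z_{(p)})/X(S)$, compatibly with inverse
images under homomorphisms of tori.}

(b) {\it The inverse image of a Kummer system $\Cal E$ under multiplication
$S\times S\to S$ is $\Cal E\boxtimes\Cal E$. In particular $\Cal E$ is isomorphic to its
translates. If $\Cal E\not\cong\bbq$, then $H^*_c(S,\Cal E)=0$.}

The next lemma puts 1.1(ii) in a convenient form. If $G$ is connected it is immediate, with
$Z=\{1\}$.

\proclaim{Lemma 1.4} There is a finite central subgroup $Z$ of $G^0$, stable under $F$ and
$\sigma$, such that

{\rm(a)} the map $\sigma-1:z\mapsto\sigma(z)z^{-1}$ is a bijection of $Z$;

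{\rm(b)} for $w\in W-\{1\}$ we have $c_w^*\cl\not\cong\bbq$, where $c_w:T/Z\to T$ is the
homomorphism $tZ\mapsto t\,w^{-1}(t)^{-1}$.
\endproclaim
Let $X=X(T)$ and let $Q\subset X$ be the root lattice. Let $E\subset X/Q$ be the group of
elements of finite order prime to $p$, and let $m=|E|$. Let $Z_m$ be the finite group of
central elements $z$ of $G^0$ with $z^m=1$; its annihilator in $X$ is $Q+mX$. Choose $N$ with
$(\sigma-1)^NZ_m=(\sigma-1)^{N+1}Z_m$ and call this group $Z$. It is stable under $F$ and
$\sigma$, and (a) holds.

Let $X'=X(T/Z)$, so that $Q\subset X'\subset X$. Let $\xi\in X\otimes\bold Z_{(p)}$ represent
$\cl$. By 1.3(a), we have to show that
$$\Omega=\{w\in W;\ w\xi-\xi\in X'\}$$
is $\{1\}$. Since $W$ acts trivially on $X/Q$, the set $\Omega$ is a subgroup and
$\delta(w)=w\xi-\xi+Q$ defines a homomorphism $\delta:\Omega\to E$. By 1.1(i) we have
$\sigma\xi-\xi\in X$, so that $\sigma(w\xi-\xi)\equiv\sigma(w)\xi-\xi$ modulo $Q$. Thus
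$\sigma$ preserves $\Omega$ and commutes with $\delta$.

By 1.1(ii), the only fixed point of $\sigma$ on $\Omega$ is $1$. Hence
$w\mapsto\sigma(w)w^{-1}$ is injective, therefore bijective, on $\Omega$, and
$\delta(\Omega)=(\sigma-1)^N\delta(\Omega)$. But $(\sigma-1)^NX'$ annihilates $Z_m$, so this
group lies in $E\cap m(X/Q)$. That intersection is $0$, as $E$ is a direct summand of $X/Q$
killed by $m$. Thus $\delta=0$.

It follows that $\Omega$ is the image in $W$ of the stabilizer of $\xi$ in the affine Weyl
group $W\ltimes Q$. The stabilizer of a point in an affine Weyl group is generated by the
reflections it contains \cite{B, V, \S3.3}. So $\Omega$ is the Weyl group of the system of
roots $\alpha$ with $\langle\xi,\check\alpha\rangle\in\bold Z$. Now $\sigma$ preserves this
system and its positive roots, hence it fixes the longest element of $\Omega$. That element
is therefore $1$, and $\Omega=\{1\}$. This proves (b). (For the use of reflection subgroups
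compare \cite{DL, 5.13} and \cite{L3, 1.5}.)

\head 2. Averaging over a conjugacy class\endhead
\subhead 2.1\endsubhead
Fix $Z$ as in 1.4 and put $\bar G=G^0/Z$, $\bar T=T/Z$. The group $\bar G$ acts on $G^0$ by
conjugation; we write this action as $(h,y)\mapsto{}^hy$. For $y\in G^0$ define
$$\mu_y:\bar G\times D\to D,\quad\mu_y(h,g)={}^hy\,g,\qquad A_y=\pr_{2!}\,\mu_y^*A.$$
Thus $A_y$ is a complex on $D$. The following result does not involve $F$.

\proclaim{Proposition 2.2} Every composition factor of every perverse cohomology sheaf of
$A_y$ is isomorphic to $A$.
\endproclaim
Let
$$Y=\{(h,xB,g)\in\bar G\times G^0/B\times D;\ (xB,{}^hy\,g)\in\tD\}.$$
Define $\nu:Y\to\tD$ by $(h,xB,g)\mapsto(xB,{}^hy\,g)$, let $f:Y\to G^0/B\times D$ be the
projection, and set $M=f_!\nu^*\tcl$. By base change, $A_y=\pr_{2!}M[\dim D]$.

We describe the fibres of $f$. For $\gamma\in G^0$ put
$$S_\gamma=\{h\in\bar G;\ {}^hy\,\gamma\in B\},\qquad
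\phi_\gamma:S_\gamma\to T,\quad\phi_\gamma(h)=\beta({}^hy\,\gamma).$$
If $x\in G^0$, $g\in D$ and $\gamma=x^{-1}gxd^{-1}$, then $h\mapsto(xh,xB,g)$ identifies
$S_\gamma$ with $f^{-1}(xB,g)$. The map $\nu$ becomes $h\mapsto a(x,{}^hy\,\gamma)$, so
$\nu^*\tcl$ becomes $\phi_\gamma^*\cl$. We claim:

(a) {\it $M$ is zero outside $\tD$.}

\noindent
Suppose that $(xB,g)\notin\tD$. Then $\gamma\in U\dot wB$ with $w\ne1$. Replacing $x$ by
$xu$ with $u\in U$ replaces $\gamma$ by $u^{-1}\gamma\sigma(u)$, so we may assume that
$\gamma\in\dot wB$. For $t\in T$ we have
$${}^{th}y\,\gamma=t\,({}^hy\,\gamma)\,(\gamma^{-1}t^{-1}\gamma).$$
The last factor lies in $B$ and its image under $\beta$ is $w^{-1}(t)^{-1}$. Hence
$S_\gamma$ is a union of cosets $\bar Th$, and $\phi_\gamma(th)=c_w(t)\phi_\gamma(h)$. By
1.4(b) and 1.3(b), $H^*_c(\bar Th,\phi_\gamma^*\cl)=0$ for each of these cosets. The Leray
spectral sequence of $S_\gamma\to\bar T\backslash\bar G$ gives
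$H^*_c(S_\gamma,\phi_\gamma^*\cl)=0$, which is (a). Next we claim:

(b) {\it $\Cal H^iM|_{\tD}\cong H^i_c(S_1,\phi_1^*\cl)\otimes\tcl$ for all $i$.}

\noindent
At the point $a(x,b)$ we have $\gamma=b$, and $S_b=S_1$. So the identification above turns
the base change of $f$ by $a$ into the projection $S_1\times G^0\times B\to G^0\times B$, and
turns $\nu$ into $(h,x,b)\mapsto a(x,{}^hy\,b)$. Since $\beta({}^hy\,b)=\phi_1(h)\beta(b)$,
we see from 1.3(b) that $\nu^*\tcl$ becomes $\phi_1^*\cl\boxtimes a^*\tcl$. By the K\"unneth
formula the two sides of (b) have isomorphic inverse images under $a$. As $a^*$ is fully
faithful, (b) follows.

By (a) and (b), $M$ is a finite successive extension of shifts of $\tcl$ (extended by zero).
Hence $A_y$ is a finite successive extension of shifts of $A$. Since $A$ is a simple perverse
sheaf, the proposition follows.

\proclaim{Corollary 2.3} For each $y\in G^{0F}$ there is $\omega(y)\in\bbq$ such that
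$$\sum_{h\in\bar G^F}\chi_\psi({}^hy\,g)=\omega(y)\chi_\psi(g)\qquad
\text{for all }g\in D^F.$$
\endproclaim
As $\mu_y$ commutes with $F$, the isomorphism $\psi$ induces an isomorphism
$\varphi:F^*A_y\to A_y$. By the trace formula, the left hand side is $\chi_\varphi(g)$. Now
$\varphi$ acts on the perverse cohomology sheaves of $A_y$ and respects their socle
filtrations. Hence $\chi_\varphi$ is a sum, with signs, of the characteristic functions of
the layers of these filtrations. By 2.2, each layer has the form $A\otimes P$ with $P$ a
finite dimensional vector space. By Schur's lemma, $\varphi$ acts on it as $\psi\otimes u$
for some $u\in GL(P)$. Its characteristic function is then $\tr(u)\chi_\psi$. This proves the
corollary.

\head 3. Proof of Theorem 1.2\endhead
\subhead 3.1\endsubhead
If $\chi_\psi=0$, then 1.2(a) holds with $V=0$. (We shall see in 3.3 that this case does not
occur.) In 3.1 and 3.2 we assume that $\chi_\psi\ne0$. Set
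$$\zeta=\sum_{g\in D^F}\chi_\psi(g)g^{-1}\in\bbq[G^F].$$
Since $G^0$ is connected, any morphism between $G^0$-equivariant perverse sheaves is
equivariant. This applies to $\psi$, so $\chi_\psi$ is invariant under conjugation by
$G^{0F}$. It is even invariant under $G^F$, because $G^F=G^{0F}\langle g\rangle$ for each
$g\in D^F$. Thus $\zeta$ is central, and it acts on each irreducible $G^F$-module $V$ by a
scalar $\zeta_V$. Let $I$ be the set of those $V$ (up to isomorphism) for which
$\zeta_V\ne0$. Taking the trace of $\zeta g$ in the regular representation, we get
$$\chi_\psi(g)=|G^F|^{-1}\sum_{V\in I}\zeta_V\dim(V)\,\tr(g,V)\qquad(g\in D^F).\tag a$$
From the definition of $I$ we see:

(b) {\it on any $V\in I$, the element $d$ acts as $\zeta_V^{-1}$ times the element $\zeta d$
of $\bbq[G^{0F}]$.}

\noindent
In particular each $V\in I$ is irreducible as a $G^{0F}$-module. Let $\rho_V$ be its
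character on $G^{0F}$; it is fixed by $\sigma$.

\subhead 3.2\endsubhead
We claim:

(a) {\it $\rho_V$ is the same for all $V\in I$.}

\noindent
Corollary 2.3 says that $\zeta\sum_{h\in\bar G^F}{}^hy=\omega(y)\zeta$. Taking traces on
$V\in I$ and dividing by $\zeta_V$, we obtain
$$\sum_{h\in\bar G^F}\rho_V({}^hy)=\omega(y)\dim V\qquad(y\in G^{0F}).$$
Irreducible characters are linearly independent and $\omega$ does not depend on $V$. Hence
all $\rho_V$ ($V\in I$) lie in one orbit $O$ of $\bar G^F$. If $Z=\{1\}$, this is (a).

In general, $xZ\mapsto x^{-1}F(x)$ defines a homomorphism $\bar G^F\to Z/(F-1)Z$ which
commutes with $\sigma$. Its kernel is the image of $G^{0F}$, which acts trivially on $O$.
Taking one $\rho_V$ as base point, we can therefore identify $O$, compatibly with $\sigma$,
with a quotient of two $\sigma$-stable subgroups of $Z$. By 1.4(a), $\sigma-1$ is bijective
on such a quotient. So $\sigma$ has only one fixed point in $O$, and (a) follows.

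By (a), the modules in $I$ may be identified with one another as $G^{0F}$-modules. By 3.1(b)
the actions of $d$ on them then differ by scalar factors. Hence their characters are
proportional on $D^F=G^{0F}d$. Fix $V\in I$. From 3.1(a) we get
$\chi_\psi(g)=\lambda\,\tr(g,V)$ for all $g\in D^F$, with a constant $\lambda$ which is
nonzero since $\chi_\psi\ne0$. This completes the proof of Theorem 1.2(a).

\subhead 3.3\endsubhead
The module $V$ just found is irreducible over $G^{0F}$. For 1.2(b) it remains to check:

(a) $\chi_\psi\ne0$.

\noindent
We use a computation of the kind which underlies the orthogonality formulas in
\cite{L2, V}. Let $\tcl'$ be the local system dual to $\tcl$ and let
$A'=\pi_!\tcl'[\dim D]$. As $\tD$ is smooth of dimension $\dim D$ and $\pi$ is proper, $A'$
is the Verdier dual of $A$. So $A'$ is simple and there is an isomorphism
$\psi':F^*A'\to A'$. Let $\Phi$ be the automorphism of $H^*_c(D,A\otimes A')$ defined by
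$\psi\otimes\psi'$. Its alternating trace is
$\sum_{g\in D^F}\chi_\psi(g)\chi_{\psi'}(g)$, and it suffices to show that this is nonzero.

Choose $r\ge1$ such that $T$ splits over $\bold F_{q^r}$ and $F^{r*}\cl\cong\cl$. An
isomorphism $F^{r*}\tcl\to\tcl$ and its contragredient induce isomorphisms $F^{r*}A\to A$ and
$F^{r*}A'\to A'$. By Schur's lemma these are scalar multiples of the $r$-th iterates of
$\psi$ and $\psi'$. After rescaling $\psi'$ we may assume that they induce $\Phi^r$.

Up to an even shift, $H^*_c(D,A\otimes A')$ is
$H^*_c(\tD\times_D\tD,\tcl\boxtimes\tcl')$. Project $\tD\times_D\tD$ to $G^0/B\times G^0/B$.
The fibre at $(xB,x\dot wB)$ is isomorphic to $Bd\cap\dot wBd\dot w^{-1}$, which is empty
unless $\sigma(w)=w$. If $\sigma(w)=w$, it is $(B\cap\dot wB\dot w^{-1})d$, a product of $T$
with an affine space, and the local system on it comes from the Kummer system
$\cl\otimes(w^{-1})^*\cl^{-1}$ on $T$. For $w\ne1$ its cohomology with compact support
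vanishes, by 1.1(ii) and 1.3(b). So only the diagonal contributes. Thus our space becomes
$H^*_c(\tD,\bbq)$, and $\Phi^r$ becomes the usual action of $F^r$.

Let $n=\dim U$. The part of $\tD$ over a Bruhat cell $C$ of $G^0/B$ is isomorphic over
$\bold F_{q^r}$ to $C\times U\times T$. Hence the eigenvalues of $\Phi^r$ have the form
$q^{rj}$ with integers $j\ge n$, and $q^{rn}$ occurs exactly once (it comes from the cell
which is a point). The alternating trace of $\Phi$ is therefore $q^n(\epsilon+q\theta)$,
where $\epsilon$ is a root of $1$ and $\theta$ is an algebraic integer. This is nonzero,
since $1/q$ is not an algebraic integer. This proves (a), and with it Theorem 1.2(b).

\Refs
\widestnumber\key{GRV}
\ref\key BBD\by A. Beilinson, J. Bernstein and P. Deligne\paper Faisceaux pervers
\jour Ast\'erisque\vol 100\yr 1982\endref
\ref\key BC\by R. Bezrukavnikov and C. Chan\paper Generic character sheaves on parahoric
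subgroups\jour arXiv:2401.07189\endref
\ref\key B\by N. Bourbaki\book Groupes et alg\`ebres de Lie, Ch. IV, V, VI\publ Hermann
\yr 1968\endref
\ref\key BK\by A. Braverman and D. Kazhdan\paper $\gamma$-sheaves on reductive groups
\jour arXiv:math/0109033\endref
\ref\key C\by T.-H. Chen\paper On a conjecture of Braverman-Kazhdan
\jour J. Amer. Math. Soc.\vol 35\yr 2022\pages 1171--1214\endref
\ref\key DL\by P. Deligne and G. Lusztig\paper Representations of reductive groups over
finite fields\jour Ann. of Math.\vol 103\yr 1976\pages 103--161\endref
\ref\key GRV\by D. Gaitsgory, N. Rozenblyum and Y. Varshavsky\paper Applications of (higher)
categorical trace II: Deligne-Lusztig theory\jour arXiv:2603.26957\endref
\ref\key La\by G. Laumon\paper Faisceaux caract\`eres (d'apr\`es Lusztig)
\jour Ast\'erisque\vol 177--178\yr 1989\pages 231--260\endref
\ref\key L1\by G. Lusztig\paper Green functions and character sheaves\jour Ann. of Math.
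\vol 131\yr 1990\pages 355--408\endref
\ref\key L2\by G. Lusztig\paper Character sheaves on disconnected groups, V, VI
\jour Represent. Theory\vol 8\yr 2004\pages 346--376, 377--413\endref
\ref\key L3\by G. Lusztig\paper Generic character sheaves on disconnected groups and
character values\jour Represent. Theory\vol 12\yr 2008\pages 225--235\endref
\ref\key MS\by J. G. M. Mars and T. A. Springer\paper Character sheaves\jour Ast\'erisque
\vol 173--174\yr 1989\pages 111--198\endref
\endRefs
\enddocument
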